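\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newenvironment{pf}{\par\noindent{\bf Proof:}\par}{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\RJ}{\R\mathcal{J}_\omega}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ux}{\underline{x}}

\begin{document}

\title{Welschinger's count in real symplectic six-manifolds:\\ a proof without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
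\maketitle

\noindent{\bf Abstract:}

We give a short proof that Welschinger's signed count of real rational curves in a strongly semipositive real symplectic six-manifold is invariant when the real points of the configuration lie in an orientable component of the real locus. A degree argument and a half-turn of the family $z_1z_2=s$ take the place of gluing. The original statement does not assume orientability. We show that it is false in that generality, and the same proof finds the walls across which the count changes.

\section*{Introduction}

A closed symplectic six-manifold $(X,\omega)$ is called {\it strongly semipositive} if no spherical class of positive area has Chern number $-1$ or $0$. A {\it real structure} on it is an involution $c_X$ which reverses $\omega$; its fixed locus is written $\R X$. Given a class $d$ of Chern number $2k\geq4$ and a generic real tame almost complex structure $J$, finitely many real rational $J$-holomorphic curves of class $d$ contain a given real configuration of $k$ points. After treating dimension four in \cite{W1} and convex threefolds in \cite{W2}, Welschinger attached to these curves in \cite{W3} a sign, their {\it spinor state}. Theorem 4.1 of \cite{W3} asserts that the signed count is independent of $J$ and of the configuration, provided one of the points is real.

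The difficulty lies in the reducible curves which appear in one-parameter families, and two ways of crossing them are known. Welschinger makes $J$ integrable near such a curve and then uses the study of degenerating spinor states carried out in \cite{W2}. Cho \cite{Cho} and Solomon \cite{Sol} work with discs instead, for an orientable real locus; see also Chen and Zinger \cite{CZ,CZ2}. This second way needs a gluing theorem, the orientations of the boundary strata, the sign of the conjugation of a disc, and a comparison of the resulting signs with spinor states.

The aim of this paper is to do without either analysis. An elementary degree measures the change of the count at a reducible curve. It is constant along the wall of reducible curves, whatever the compactified moduli space looks like there, so it can be computed in one model. In our model the nearby curves are $z_1z_2=s$, $z_3=0$. The half-turn $(z_1,-z_2,-z_3)$ exchanges $s$ and $-s$, and it only remains to see how it acts on a Pin structure over a figure eight. The analysis we quote consists of Gromov compactness, Fredholm theory and generic transversality.

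We obtain the theorem of \cite{W3} whenever the component of $\R X$ containing the real points is orientable, see Theorem \ref{main}. {\it This hypothesis is absent from \cite{W3}, but without it the statement is false}: conics in a quadric and lines in a blow-up of $\C P^3$ contradict it, see \S\ref{examples}. Under the hypotheses of \cite{W3} alone, we prove that a reducible curve changes the count by $\pm2$ if it satisfies a congruence modulo four, and does not change it otherwise. Sections 1 to 3 set up the degree, the moduli spaces and the signs. The results are stated in \S\ref{results} and proved in \S\ref{proof}.

\tableofcontents

\section{Preliminaries}

\subsection{Parameters}
\label{parameters}

Throughout, $(X,\omega,c_X)$ is a connected strongly semipositive real symplectic six-manifold, and {\it real} means equivariant. We fix $d\in H_2(X;\Z)$ with $(c_X)_*d=-d$ and $c_1(X)d=2k\geq4$. The real part of a rational curve is connected, so there is nothing to count unless all the real points of the configuration lie in one component $L$ of $\R X$. We fix $L$ and the number $r\geq1$ of these points.

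For $\kappa=\pm1$, let $Pin_3^\kappa$ be the double cover of $O_3(\R)$ in which the coordinate reflections have anticommuting lifts $u_1,u_2,u_3$ with $u_i^2=\kappa$. We fix a $Pin_3^\kappa$ structure $\fp$ on $TL$. In dimension six this is all that the hypothesis HYP of \cite{W3} provides, and such a structure always exists for $\kappa=-1$, see \cite{KT}.

Let $\RJ$ be the space of smooth $\omega$-tame almost complex structures for which $c_X$ is antiholomorphic. Fix an $\omega$-compatible element $J_\circ$ of it. By an observation of S\'evennec, see \cite{Aud}, the map $T\mapsto(1+T)^{-1}J_\circ(1+T)$ parameterizes $\RJ$ by the convex set of real $J_\circ$-antilinear endomorphisms of norm less than one. We take convex combinations in this parameterization. They preserve any condition $Jv=w$, since such a condition is affine in $T$.

A {\it parameter} is a triple $P=(J,\ux,\fo)$. Here $J\in\RJ$, and $\ux$ is a $c_X$-invariant set of $k$ points of which exactly $r$ are real. These lie in $L$, one of them, $x_1$, is distinguished, and $\fo$ is an orientation of $T_{x_1}L$. When $L$ is orientable we orient it once and for all and take $\fo$ to be this orientation. In both cases the space $\cP$ of parameters is connected.

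We shall also use that smooth complex vector bundles with real structure over $\C P^1$, with its standard conjugation, are classified by rank and degree \cite{BHH}.

\subsection{Multiplicity along a wall}
\label{multiplicity}

Let $Z$ be a locally compact metrizable space and $W\subset Z$ a closed subset. Assume that $W$ is a smooth $n$-manifold and that $Z\setminus W$ is an oriented smooth $(n+1)$-manifold. Nothing is assumed about the way they fit together.

Given $c\in W$, choose near $c$ a continuous map $\Phi=(f,\rho):Z\to\R^n\times[0,\infty)$ such that $\rho$ vanishes exactly on $W$ and $f|_W$ is a smooth chart centred at $c$. Such a map exists by Tietze's theorem, and $\rho$ may be taken smooth off $W$. It vanishes only at $c$, so it is bounded away from zero on the frontier of a small relatively compact open neighbourhood $U$ of $c$. Hence $\Phi|_U$ is proper over a small open half-ball $\{|y|<\delta,\ y_{n+1}>0\}$ and has a degree there, which does not depend on $U$. The {\it multiplicity} $\mu(c)$ is the absolute value of this degree.

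When $n=0$, the degree is the signed number of points in a small regular level of $\rho$.

\begin{lemma}
\label{degree}
The multiplicity does not depend on $\Phi$, and it is locally constant on $W$.
\end{lemma}

\begin{pf}
Let $\Phi'=(f',\rho')$ be another choice. Composing $f'$ with a linear automorphism changes at most the sign of the degree, so we may assume that $f|_W$ and $f'|_W$ have the same differential at $c$. Then the maps $(1-\lambda)\Phi+\lambda\Phi'$, $0\leq\lambda\leq1$, vanish only at $c$ in a fixed compact neighbourhood. They form a proper homotopy over a small half-ball, so the degrees agree. At a point $c'\in W$ close to $c$, we may use $(f-f(c'),\rho)$ and the same $U$, which gives the same degree.
\end{pf}

\section{Moduli spaces of real rational curves}

A {\it family} is a smooth map $\Gamma:B\to\cP$, where $B$ is an oriented manifold of finite dimension. Let $\Mbar(\Gamma)$ be the space of pairs $(b,A)$, where $A$ is a real genus zero $J_b$-holomorphic stable map of class $d$ with one marked point over each point of $\ux_b$. Let $\cM(\Gamma)$ be the subset where $A$ is simple and irreducible. Because of $x_1$, the real part $\R A$ is then a circle.

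Let $\cN(\Gamma)$ be the subset of {\it nodal curves}. By this we mean injective stable maps $C=C_1\cup C_2$ with two embedded components, whose tangent lines at the node $p$ are distinct. We always number the components so that $x_1\in C_1$. Then $C_1$ is real, and therefore so are $C_2$ and $p$. We put
$$\ux^i=\ux\cap C_i,\qquad k_i=\#\ux^i,\qquad e_i=c_1(X)C_i-2k_i,$$
so that $e_1+e_2=0$. We use three standard facts.

\medskip\noindent{\bf (A) Compactness} \cite[Chapter 5]{MS}. The space $\Mbar(\Gamma)$ is metrizable and proper over $B$. Convergence in it is $C^\infty$ away from the nodes of the limit, and the necks are mapped close to the images of these nodes. In particular, a stable map close to a nodal curve is either nodal or simple and irreducible.

\medskip\noindent{\bf (B) Linearization} \cite[Chapters 3 and 6]{MS}, \cite[\S1]{W1}. The spaces $\cM(\Gamma)$ and $\cN(\Gamma)$ are locally zero sets of Fredholm maps of indices $\dim B$ and $\dim B-1$. We call $\Gamma$ {\it regular} at a point if the linearization there is onto. At an immersed irreducible curve $A$ with normal bundle $N$, the linearization reduces to a map
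$$T_bB\oplus\{\xi\in W^{1,q}(N)_\R\mid\xi=0\text{ at the marked points}\}\longrightarrow L^q(\Lambda^{0,1}A\otimes N)_\R,\qquad q>2,$$
where the subscript denotes real sections. On the second summand it is a generalized Cauchy--Riemann operator $D_A$ of index zero.

If $J$ is independent of $b$ and integrable near the curve, the kernel of the linearization consists of the vectors $\dot b$ together with real holomorphic normal fields on the components whose values at the marked points are the normal velocities of $\ux_b$. For a nodal curve the two fields must also agree in $T_pX/(T_pC_1+T_pC_2)$.

\medskip\noindent{\bf (C) Transversality.} After an arbitrarily small perturbation of $J$, a family is {\it generic}: the following spaces are cut out transversally, and so are empty when their dimension is negative.
\begin{itemize}
\item The simple stable maps in $\Mbar(\Gamma)$ with $m$ components, constant ones included, have dimension $\dim B+1-m$.
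\item The $c_X$-invariant finite collections of simple spheres $S_i$ with distinct images have dimension $\dim B+\sum c_1(X)S_i$.
\item In both cases, the dimension drops by two for each additional branch required to pass through a point of $\ux$. It drops by at least one for an additional intersection of two branches, and by at least two for a critical point or a tangency.
\end{itemize}
The perturbation may be required to vanish over a closed submanifold of $B$. Transversality then holds off this submanifold, and wherever it held for the restricted family.

These are the real forms of \cite[Proposition 3.4.2 and Theorem 6.2.6]{MS} and of transversality for one-jets, compare \cite{Oh}. Recall why one-jets can be varied freely: take a local solution of the linearized equation with the desired jet, cut it off in an annulus of injective points, and absorb the error in a variation of $J$. The universal linearized operators are thus onto. Being equivariant, they remain onto on invariant vectors, by averaging, while the indices are halved. The Sard--Smale theorem then applies.

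\begin{lemma}
\label{paths}
If $\gamma$ is a generic path, then $\Mbar(\gamma)=\cM(\gamma)\cup\cN(\gamma)$. The curves of $\cM(\gamma)$ are immersed, and those of $\cN(\gamma)$ satisfy $c_1(X)C_i\geq1$ and $|e_i|\leq1$.
\end{lemma}

\begin{pf}
Let $S_i$ be the simple spheres underlying a stable map, and $m_i$ their total multiplicities. Applying (C) to $\{S_i,c_X(S_i)\}$ gives $c_1(X)S_i\geq-1$, hence $c_1(X)S_i\geq1$ by strong semipositivity. The whole collection passes through $\ux$, so it lies in a space of dimension at most
$$1+\sum c_1(X)S_i-2k=1-\sum(m_i-1)\,c_1(X)S_i .$$
If some $m_i>1$, this number must be zero, with $m_i=2$ and $c_1(X)S_i=1$. As $2k>2$, there is another sphere. Two of the spheres then meet, which makes the dimension negative.

So the stable map is simple, and has at most two components. Neither is constant, since the points of $\ux$ are distinct. By (C) it is immersed if it has one component, and nodal if it has two. Finally, (C) applied to $C_i$ alone gives $1+e_i\geq0$, and $e_1+e_2=0$.
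\end{pf}

\section{Spinor states as orientations}
\label{spinor}

Let $A$ be an immersed curve of $\cM(\Gamma)$. Its normal bundle has degree $2k-2$, so there is a smooth real isomorphism $\phi:\cO(k-1)\oplus\cO(k-1)\to N$. It determines a sign and an orientation.

Parameterize $\R A$ by $\theta\in[0,\pi]$, and choose a nowhere vanishing real section $v$ of $\cO(k-1)$ over this interval with $v(\pi)=(-1)^{k-1}v(0)$. Then $(\partial_\theta,\phi(v,0),\phi(0,v))$ is a path of frames of $TL|_{\R A}\cong T\R A\oplus\R N$. This bundle is orientable, and $\fo$ orients it. If $k$ is odd, the path is a loop. If $k$ is even, we close it by adding a right-handed half twist about $\partial_\theta$. Put $sp(\phi)=1$ if the loop lifts to a loop in $\fp$, and $sp(\phi)=-1$ otherwise.

The real generalized Cauchy--Riemann operators on $N$, acting on the spaces of (B), form an affine space, so their determinant line bundle is trivial. The operator $\phi\,\overline\partial\,\phi^{-1}$ is invertible, because $\cO(-1)$ has no cohomology. Its determinant line is therefore canonically oriented. Let $o(\phi)$ be the resulting orientation of the whole determinant bundle.

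\begin{lemma}
\label{orientation}
The orientation $sp(\phi)\,o(\phi)$ does not depend on $\phi$.
\end{lemma}

\begin{pf}
Two choices of $\phi$ differ by an element $g$ of the group $G$ of real maps $A\to GL_2(\C)$. The ratios $sp(\phi g)/sp(\phi)$ and $o(\phi g)/o(\phi)$ are characters of $\pi_0(G)$, and both are trivial on a constant reflection. So it suffices to compare them on the subgroup $G^+$ of maps with positive determinant on $\R A$.

An element of $G^+$ is determined by its restriction to a hemisphere. Since $\pi_2(GL_2(\C))=0$ and loops of $SO_2(\R)$ are contractible in $GL_2(\C)$, the winding number along $\R A$ identifies $\pi_0(G^+)$ with $\Z$. The first character is the only non-trivial sign character of $\Z$. It remains to see that the second is non-trivial on $G$. Identify $N$ with $\cO(k)\oplus\cO(k-2)$. The corresponding operator has kernel $H^0(\cO)_\R$ and cokernel $H^1(\cO(-2))_\R$, both of dimension one. The automorphism $(1,-1)$ fixes this operator and reverses its determinant line.
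\end{pf}

Thus $\det D_A$ is oriented, continuously in $A$. When $D_A$ is invertible, $\det D_A=\R$ and this orientation is a sign $sp(A)$. It equals $sp(\phi)$ times $(-1)^n$, where $n$ is the number of non-invertible operators on a generic path from $\phi\,\overline\partial\,\phi^{-1}$ to $D_A$, see \cite[Appendix A.2]{MS}. This is exactly the definition of the {\it spinor state} in \cite[\S3.2]{W3}.

Where $\Gamma$ is regular, (B) gives a natural isomorphism
\begin{equation}
\label{det}
\det T_{(b,A)}\cM(\Gamma)\cong\det D_A\otimes\det T_bB .
\end{equation}
It orients $\cM(\Gamma)$ at the immersed curves, in such a way that $sp(A)$ is the local degree of the projection to $B$ whenever $D_A$ is invertible. For generic $\Gamma$, the non-immersed curves form a closed set covered by countably many images of manifolds of dimension at most $\dim B-2$. Its complement meets every ball in a dense connected set, so the orientation extends to all of $\cM(\Gamma)$.

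\section{Statement of the results}
\label{results}

\subsection{Invariance and wall-crossing}

Call a parameter $P$ {\it regular} if all the curves of $\Mbar(P)$ are simple, irreducible and immersed, with $D_A$ invertible. Fix $h\in H_1(\R X;\Z/2\Z)$ and put, for regular $P$,
$$\chi(P)=\sum_{A\in\cM(P),\ [\R A]=h}sp(A).$$
This is the integer $\chi_r^{d,h\fp,\fo}(\ux,J)$ of \cite{W3}. By the dimension count of Lemma \ref{paths}, $P$ is regular for any $\ux$ and generic $J$. By compactness and the implicit function theorem, the regular parameters form an open set on which $\chi$ is locally constant. This also holds for the structures of class $C^l$ used in \cite{W3}, so nothing is lost by taking $J$ smooth.

Call a nodal curve {\it exceptional} if its component $C_2$, the one which does not contain $x_1$, satisfies
$$c_1(X)C_2\equiv\kappa\pmod4 .$$

\begin{theo}
\label{main}
Let $(X,\omega,c_X)$ be a strongly semipositive real symplectic six-manifold. Let $d$, $L$, $r$ and $\fp$ be as in \S\ref{parameters}, and let $h\in H_1(\R X;\Z/2\Z)$.

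1) If $L$ is orientable, then $\chi$ takes the same value at all regular parameters. It is thus independent of the generic structure $J$ and of the configuration $\ux$.

2) For arbitrary $L$, let $\gamma:[0,1]\to\cP$ be a generic path with regular ends. Then $\chi(\gamma(1))-\chi(\gamma(0))$ is a sum of terms $\pm2$, one for each exceptional curve $C$ of $\cN(\gamma)$ with $[\R C]=h$.
\end{theo}

\begin{cor}
If $L$ is orientable, then $|\chi|$ bounds from below the number of real rational curves of classes $d$ and $h$ through $\ux$, for every regular parameter. Moreover $\chi$ is constant in any continuous family of strongly semipositive symplectic forms reversed by $c_X$.
\end{cor}

\begin{pf}
The bound is clear. A regular parameter for one form is a regular parameter for all nearby forms, with the same curves and the same signs.
\end{pf}

\subsection{Non-orientable real loci}
\label{examples}

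The following Fano threefolds satisfy all the hypotheses of \cite[Theorem 4.1]{W3}. They show that its conclusion can fail for either parity of $k$ and for either type of Pin structure. They do not rely on Theorem \ref{main}.

\begin{example}
\label{quadric}
Let $X\subset\C P^4$ be the quadric $v_1^2+v_2^2+v_3^2=w_1^2+w_2^2$, so that $L=(S^2\times S^1)/\pm1$. Let $d$ be the class of a conic, $k=r=3$, $h=0$ and $\kappa=-1$. A connected curve of degree two is planar, so a smooth real plane section is the only curve of class $d$ through three of its real points. Its normal bundle is $\cO(2)^2$, split by the constant vectors normal to the plane. Hence the parameter is regular, and $\chi$ is the sign of the loop of frames given by the tangent vector and these constant vectors.

Trivialize $T(S^2\times S^1)$ by $(\dot v,\dot\theta)\mapsto\dot v+\dot\theta\,v\in\R^3$. The involution $-1$ acts on $\R^3$ by $-\mathrm{Id}$. So $TL$ is flat, and the holonomy of $\fp$ along the generator of $\pi_1(L)=\Z$ is $\pm u_1u_2u_3$.

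The real part of the conic $\{v_3=w_2=0\}$ is an equator of $S^2$. It is contractible and its frame makes one full turn, so $\chi=-1$. The real part of the conic $\{v_2=v_3=0\}$ is $\{\mathrm{pt}\}\times S^1$. It is twice the generator and its frame is constant, so $\chi=(u_1u_2u_3)^2=-\kappa=+1$. Both real parts vanish in $H_1(L;\Z/2\Z)$. Thus $\chi$ depends on $\ux$.
\end{example}

\begin{example}
Let $X$ be the blow-up of $\C P^3$ along a real conic with real points. It is also the blow-up of the above quadric at a real point. So $L$ is the connected sum of the previous real locus with $\R P^3$. It is non-orientable, and it has Pin structures of both types, because $w_1$ lifts to an integral class and hence $w_2=w_1^2=0$.

Let $d$ be the class of a real line missing the conic, and let $\ux$ consist of two of its real points. This line is the only curve of class $d$ through $\ux$, and its normal bundle is $\cO(1)^2$, so $\chi=\pm1$. Moving $x_1$ around an orientation-reversing loop brings back the same configuration with $\fo$ reversed. As $k=2$ is even, the loop of frames changes by a full twist, so $\chi$ changes sign. This example also contradicts \cite[Corollary 4.2]{W3}, according to which the number of lines through two points of $X$ would be even.
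\end{example}

\section{Proof of Theorem \ref{main}}
\label{proof}

Let $\gamma$ be a generic path with regular ends. By Lemma \ref{paths}, the set $\cN(\gamma)$ consists of all the reducible curves of the compact space $\Mbar(\gamma)$. It is closed and discrete, hence finite, and its complement is the oriented one-manifold $\cM(\gamma)$. So \S\ref{multiplicity} applies with $n=0$. The class of the real part is locally constant on $\Mbar(\gamma)$, and we keep only the curves for which it is $h$. Removing a small neighbourhood $\{\rho<\delta\}$ of each nodal curve leaves a compact oriented one-manifold. Counting its boundary points gives
$$\chi(\gamma(1))-\chi(\gamma(0))=\sum_{c=(t,C)\in\cN(\gamma),\ [\R C]=h}\pm\mu(c).$$
The second part of Theorem \ref{main} thus follows from Theorem \ref{local} below. If $L$ is orientable, then $c_1(X)C_2\equiv w_1(L)[\R C_2]=0$ modulo two, so no curve is exceptional. Since $\cP$ is connected, the first part follows as well. \hfill$\square$

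\begin{theo}
\label{local}
The multiplicity of a nodal curve of a generic path is $2$ if the curve is exceptional, and $0$ otherwise.
\end{theo}

A reader interested only in orientable $L$ may take $e_1=e_2=0$ and $j=1$ in what follows.

\subsection{Moving along the wall}

Call a path $\gamma$ a {\it crossing} at $C$ if $(0,C)\in\cN(\gamma)$ and, on some neighbourhood of this point in $\Mbar(\gamma)$, the path is regular and the irreducible curves are immersed. The multiplicity of $(0,C)$ is then defined, and we denote it by $\mu(\gamma)$. Up to a shift of time, a generic path is a crossing at each of its nodal curves.

\begin{prop}
\label{transport}
Let $\gamma_0$ and $\gamma_1$ be crossings at $C$. Suppose that $\gamma_0(0)$ and $\gamma_1(0)$ are joined by a smooth path of parameters $P_\lambda$ for all of which $C$ is a nodal curve. Then $\mu(\gamma_0)=\mu(\gamma_1)$.
\end{prop}

\begin{pf}
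Join the germs of $\gamma_0$ and $\gamma_1$ by paths $\gamma_\lambda$ with $\gamma_\lambda(0)=P_\lambda$. Along the compact arc $\{(\lambda,0,C)\}$ of nodal curves, the cokernels of the linearization are spanned by finitely many variations of $J$. Adding these, we get a family $\Gamma(b,t)=\gamma_b(t)$ which is regular along the arc, where $b$ ranges over a neighbourhood of $[0,1]$ in some $\R^n$. Perturb it as in (C), leaving $\gamma_0$ and $\gamma_1$ unchanged. By the implicit function theorem the arc persists in $\cN(\Gamma)$, with the same ends $c_0$ and $c_1$.

Let $Z$ be a small open neighbourhood of this arc in $\Mbar(\Gamma)$, and $W=Z\cap\cN(\Gamma)$. Then $W$ is an $n$-manifold. By (A) and \S\ref{spinor}, $Z\setminus W$ is an oriented $(n+1)$-manifold. Lemma \ref{degree} shows that $c_0$ and $c_1$ have the same multiplicity in $Z$.

Since $\gamma_0$ is a crossing, the projection $f=b$ is a chart of $W$ at $c_0$. For the same reason, near $c_0$ it is a submersion on $Z\setminus W$ along its zero set $\cM(\gamma_0)$, and by (\ref{det}) this zero set carries the preimage orientation, up to an overall sign. Computing the degree of $(f,\rho)$ at a regular value $(0,\delta)$, we find that the multiplicity of $c_0$ in $Z$ is $\mu(\gamma_0)$. Likewise that of $c_1$ is $\mu(\gamma_1)$.
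\end{pf}

\subsection{An explicit crossing}

Let $C$ be a nodal curve of a generic path, at the parameter $(J,\ux,\fo)$. Choose a real holomorphic coordinate $z_i:C_i\to\C P^1$ vanishing at $p$, and call its pole $\infty_i$. Slide $\ux^2$ inside $C_2\setminus\{p\}\cong\C$, through real configurations, until it is invariant under $z_2\mapsto-z_2$. For instance, in the coordinate $1/z_2$, put the real points symmetrically about the origin and the others on the imaginary axis.

Consider on $C_i$ the line bundles
$$E_i=\cO(\ux^i-\infty_i),\qquad E_i'=\cO(\ux^i+(e_i-1)\infty_i).$$
Their sections are meromorphic functions, which trivializes them away from $\ux^i\cup\{\infty_i\}$, and in particular near $p$. Call the resulting fibre coordinates $(z_2,z_3)$ on $E_1\oplus E_1'$ and $(z_1,z_3)$ on $E_2\oplus E_2'$. Identify tubular neighbourhoods of the two zero sections along a small polydisc in the coordinates $(z_1,z_2,z_3)$. The result is a complex threefold $Y\supset C$ with a real structure. The $E_i$ form a surface $S\subset Y$, and $Y$ is a neighbourhood of the zero section in a line bundle $E'$ over $S$, with fibre coordinate $z_3$.

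\begin{lemma}
\label{embed}
There is a structure $J_*\in\RJ$, equal to $J$ on $TC_1$ and $TC_2$, such that the identity of $C$ extends to a real biholomorphism between neighbourhoods of $C$ in $Y$ and in $(X,J_*)$.
\end{lemma}

\begin{pf}
As the tangent lines at $p$ are distinct, $X$ has a real chart $(z_1,z_2,z_3)$ at $p$ in which $C_i$ is the $z_i$-axis, with its given coordinate, and $J(p)$ is standard. The degree of $E_i\oplus E_i'$ is $c_1(X)C_i-2$, so there is an equivariant complex linear isomorphism $\psi_i$ from this bundle onto a complement of $TC_i$ in $TX|_{C_i}$. After changing its sign on $E_i'$ if necessary, we can deform $\psi_i$ so that it agrees with the chart at $p$. A $C^0$-small equivariant modification, now only $\R$-linear, makes it agree with the chart near $p$.

Take an invariant metric which is Euclidean in the chart near $p$. The two maps $\exp\circ\,\psi_i$ fit together into a real embedding of a neighbourhood of $C$ in $Y$. Along $C$, the image of the complex structure of $Y$ is $C^0$-close to $J$, so it is tame near $C$. Patch it with $J$ by a convex combination with an invariant cut-off function.
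\end{pf}

We shrink $Y$ and regard it as an open subset of $(X,J_*)$. For small real $s\neq0$, let $A_s\subset S$ be the curve $z_1z_2=s$. It is the union, for $i=1,2$, of the graphs of the sections $s/z_i$ of $E_i$ over $\{|z_i|^2\geq|s|\}$. It is thus an embedded real sphere through $\ux$, which tends to $C$ as $s\to0$.

Let $j=1$ if $e_1\leq0$, and $j=2$ otherwise. By Lemma \ref{paths}, $e_j\in\{0,-1\}$ and $k_j\geq1$. Put
$$F=z_1z_2,\qquad\alpha=z_3\,z_j^{-e_j-1}dz_j .$$
Over $C_i\setminus\{p\}$, multiplication by $z_i$ identifies $E_i$ with $\cO(\ux^i)$, and multiplication by $z_i^{-e_i-1}dz_i$ identifies $E_i'$ with $K(\ux^i)$, where $K$ is the canonical bundle. On $A_s$ the two forms $z_i^{-e_i-1}dz_i$ differ by a constant factor, because $e_1+e_2=0$. Hence $\alpha$ identifies $E'|_{A_s}$ with $K(\ux)$, and $(dF,\alpha)$ identifies the normal bundle of $A_s$ with $\cO(\ux)\oplus K(\ux)$.

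We now define a path $\gamma_*(t)$. The structure $J_*$ and the points of $\ux\setminus\ux^j$ stay fixed. Each point of $\ux^j$ moves in its fibre of $E_j'$, to the point where the residue of $\alpha$ equals $t$.

\begin{lemma}
\label{model}
The path $\gamma_*$ is a crossing at $C$. Near $(0,C)$, the space $\cM(\gamma_*)$ consists of the pairs $(0,A_s)$, $s\neq0$.
\end{lemma}

\begin{pf}
Let $(t,A)\in\cM(\gamma_*)$ be close to $(0,C)$. Away from the neck, $A$ is the graph of holomorphic sections of the $E_i\oplus E_i'$, whose first components vanish at $\ux^i$. So $F$ has no pole on $A$, and is a small real constant $s$. Neither $z_1$ nor $z_2$ vanishes identically on the neck, so $s\neq0$. Thus $A$ projects to $A_s$ with degree one, and is the graph of a section of $E'|_{A_s}=K(\ux)$. The residues of this form add up to $k_jt$, so $t=0$. The form is then holomorphic, hence zero, and $A=A_s$.

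For regularity at $A_s$ we use (B). An element of the kernel consists of $\dot t$, a holomorphic function, and a form with residue $\dot t$ at each point of $\ux^j$ and no other pole. As before, $\dot t$ and the form vanish. The kernel has dimension one, which is the index, so the linearization is onto.

At $C$ the index is zero, and we must show that the kernel is trivial. The components along $E_i$ vanish, since $E_i(-\ux^i)\cong\cO(-1)$. The components $f_i$ along $E_i'$ satisfy $f_1(p)=f_2(p)$. For the index $l\neq j$, $f_l$ is a section of $E_l'(-\ux^l)\cong\cO(e_l-1)$, with $e_l\in\{0,1\}$. The form $f_jz_j^{-e_j-1}dz_j$ has no pole at $p$: this is clear if $e_j=-1$, while if $e_j=0$ then $f_l=0$ and so $f_j(p)=0$. The residue theorem again gives $\dot t=0$ and $f_j=0$. Then $f_l(p)=0$, so $f_l=0$.
\end{pf}

\subsection{The half-turn}

\noindent{\bf Proof of Theorem \ref{local}:}

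The curve $C$ remains a nodal curve while $\ux^2$ slides, and along the segment from $J$ to $J_*$. By Proposition \ref{transport}, it suffices to compute $\mu(\gamma_*)$.

Since $\ux^2$ is symmetric, the half-turn
$$\sigma(z_1,z_2,z_3)=(z_1,-z_2,-z_3)$$
extends to a real biholomorphism of a neighbourhood of $C$ in $Y$. It fixes $x_1$, preserves $\fo$, and sends $A_s$ to $A_{-s}$. Write $e=e_2$. We have $\sigma^*\alpha=\nu\alpha$, where $\nu=-1$ if $e\geq0$, that is if $j=1$, and $\nu=1$ if $e=-1$. So $\sigma$ carries $\gamma_*(t)$ to $\gamma_*(\nu t)$ near $C$.

Let $\varepsilon=1$ if $\sigma^*\fp$ and $\fp$ agree over the class $[\R A_s]=[\R C_1]+[\R C_2]$, and $\varepsilon=-1$ otherwise. By the naturality of (\ref{det}), the map $(t,A)\mapsto(\nu t,\sigma A)$ multiplies the orientation of $\cM(\gamma_*)$ by $\nu\varepsilon$. It preserves the function $\rho=|s|$ and exchanges the two points of each of its levels. Therefore
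$$\mu(\gamma_*)=|1+\nu\varepsilon| .$$

It remains to find $\varepsilon$. Over the figure eight $\R C$, the three coordinate directions split $TL$ into real line bundles, and $\sigma$ preserves each of them. This makes $TL|_{\R C}$ flat. The real part of $\cO(a)$ has holonomy $(-1)^a$, so the holonomies of $\fp$ along $\R C_1$ and $\R C_2$ are
$$g_1=\pm u_2^{k_1-1}u_3^{k_1-1-e},\qquad g_2=\pm u_1^{k_2-1}u_3^{k_2-1+e}.$$
The differential of $\sigma$ at $p$ lifts to $R=u_2u_3$, which commutes with $u_1$ and anticommutes with $u_2$ and $u_3$. Moreover $\sigma$ fixes $\R C_1$ and reverses $\R C_2$. Using $g_2^2=(-1)^{(k_2-1)(k_2-1+e)}\kappa^e$, we find that the holonomies of $\sigma^*\fp$ are
$$R^{-1}g_1R=(-1)^e g_1,\qquad R^{-1}g_2^{-1}R=(-1)^{k_2-1+e}g_2^{-1}=(-1)^{k_2e}\kappa^e g_2 .$$
Hence $\varepsilon=(-1)^{(k_2+1)e}\kappa^e$.

If $e=0$, then $\nu\varepsilon=-1$ and the multiplicity is zero. If $e=\pm1$, then $\nu=-e$ and $\nu\varepsilon=\kappa\,(-1)^{k_2}e$. In this case $(-1)^{k_2}e\equiv2k_2+e=c_1(X)C_2$ modulo four, so $\nu\varepsilon=1$ exactly when $C$ is exceptional. \hfill$\square$

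\begin{rem}
Several ideas above come from earlier work. Spinor states, the list of degenerations in Lemma \ref{paths}, and the plan of moving along the wall until $J$ is integrable near $C$ are Welschinger's \cite{W2,W3}. Reading the signs as an orientation, so that the critical points of the projection need no study, is the approach of \cite{Cho,Sol}, which build on \cite{FOOO}. Lemma \ref{orientation} is a form of \cite[Proposition 3.2]{W3}, and uses the same unbalanced bundle; the action of bundle automorphisms on determinant lines is studied in general in \cite{FOOO,Sol,Cre,CZ}. The half-turn is an ambient counterpart of the conjugation of one disc in \cite{Cho,Sol}. A global reflection was used by Mikhalkin to show that the counts of $\C P^3$ vanish in even degree, see \cite[Remark 2.4]{W2}.

What we add is the use of Lemma \ref{degree} in place of gluing, the symmetric model, and the treatment of non-orientable real loci. In dimension six, \cite{Cho,Sol,CZ2} all assume orientability. We know of no earlier record that the statement fails without it.
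\end{rem}

\end{document}
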